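\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} #2\par\noindent{\bf Proof of Claim #1:}}
\newcommand{\endclaim}{$\Box$\par\medskip}

\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\C{{\mathcal C}}\def\D{{\mathcal D}}
\def\G{{\mathcal G}}\def\LL{{\mathcal L}}\def\N{{\mathcal N}}\def\PP{{\mathcal P}}
\def\R{{\mathcal R}}\def\SC{{\mathcal S}}\def\T{{\mathcal T}}

\begin{document}

\title{Well-quasi-ordering topological minor ideals\\ by the induced minor relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
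\maketitle

\begin{abstract}
The induced minor relation has infinite antichains, even among planar graphs.
Thomas proved in 1985 that it well-quasi-orders the graphs with no $K_4$ minor, and Fellows, Hermelin and Rosamond proved the same for graphs of bounded circumference.
We determine all classes closed under topological minors, and in particular all minor-closed classes, that are well-quasi-ordered by the induced minor relation.
The obstructions are six explicit families of path-like graphs, three of which suffice for minor-closed classes.
When the obstructions are absent, the conclusion also holds for graphs whose vertices are labelled by a well-quasi-order.
The proof adapts the method that Liu and Thomas developed for Robertson's conjecture on topological minors.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
A graph $H$ is an \emph{induced minor} of a graph $G$ if it can be produced from $G$ by deleting vertices and contracting edges.
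Equivalently, there are pairwise disjoint sets $B_v \subseteq V(G)$ for $v \in V(H)$, each inducing a connected subgraph, such that distinct vertices $u,v$ are adjacent in $H$ exactly when an edge of $G$ joins $B_u$ to $B_v$.
Such a family is an \emph{induced minor model}, and its members are its \emph{branch sets}.
Allowing edge deletions as well gives the \emph{minors} of $G$.
We call $H$ a \emph{topological minor} of $G$ if $G$ has a subgraph isomorphic to a subdivision of $H$.
A \emph{topological minor ideal} is a class that contains all topological minors of its members.
Every minor-closed class is one.

Let $\leq$ be a reflexive and transitive relation on a set.
An infinite sequence $x_1,x_2,\dots$ is \emph{bad} if $x_i \not\leq x_j$ whenever $i<j$, and the set is \emph{well-quasi-ordered} if it contains no bad sequence.

Robertson and Seymour \cite{rs20} proved that graphs are well-quasi-ordered by the minor relation.
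This fails once edge deletions are forbidden.
Thomas \cite{t} found an infinite antichain of planar graphs for the induced minor relation, and further antichains appear in \cite{bkrt,d98,mnt}.
In the same paper he proved that the graphs with no $K_4$ minor are well-quasi-ordered by induced minors.
Fellows, Hermelin and Rosamond \cite{fhr} proved this for the graphs with no cycle longer than a fixed bound.
These two positive results and the planar antichain all concern minor-closed classes, and they leave open where the boundary lies.

\begin{problem} \label{problem}
Which minor-closed classes, and more generally which topological minor ideals, are well-quasi-ordered by the induced minor relation?
\end{problem}

The corresponding question for the topological minor relation is well understood.
There the obstruction is a long path with every edge doubled.
Ding \cite{d96} proved that excluding this multigraph as a minor gives a well-quasi-order, and Robertson conjectured that it is enough to exclude it as a topological minor.
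Liu and Thomas \cite{lt} proved the conjecture for bounded tree-width; the general case is in Liu's thesis \cite{l}.
As far as we know, no characterization of this kind was available for induced minors.

We solve Problem \ref{problem}.
For a positive integer $n$, define the following graphs, where $i$ ranges over $\{1,\dots,n\}$ (see Figure \ref{fig}).
\begin{itemize}
\item $F^0_n$ consists of disjoint paths $p_1p_2\dots p_{2n}$, $q_1q_2\dots q_n$ and $r_1r_2\dots r_n$ and the edges $p_{2i-1}q_i$ and $p_{2i}r_i$.
Contracting the third path to a vertex gives $F^1_n$, and contracting the second path as well gives $F^2_n$.
\item $D^0_n$ consists of disjoint paths $c_1a_1d_1c_2a_2d_2\dots c_na_nd_n$ and $q_1q_2\dots q_n$, the edges $a_iq_i$, and further vertices $b_i$ adjacent to $c_i$, $d_i$ and $q_i$.
Contracting the second path to a vertex gives $D^1_n$.
\item $X_n$ consists of disjoint paths $p_1p_2\dots p_{2n}$ and $q_1q_2\dots q_{2n}$ and the edges $p_{2i-1}q_{2i}$ and $p_{2i}q_{2i-1}$.
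\end{itemize}
These six graphs are the \emph{chains of length $n$}.
The first family is a version of the alternating double wheels of Thomas \cite{t}, and the last resembles an antichain drawn in \cite{bkrt}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.68,v/.style={circle,fill,inner sep=1.4pt}]
\draw (1,0)--(6,0) (1,1)--(5,1) (2,-1)--(6,-1);
\foreach \i in {1,3,5} {\draw (\i,0) node[v]{}--(\i,1) node[v]{};}
\foreach \i in {2,4,6} {\draw (\i,0) node[v]{}--(\i,-1) node[v]{};}
\foreach \s in {8,11} {
\draw (\s,.4) node[v]{}--(\s+.7,1) node[v]{}--(\s+2,.4) node[v]{}--(\s+1.3,-.1) node[v]{}--cycle;
\draw (\s+.7,1)--(\s+.7,-1) node[v]{}--(\s+1.3,-.1);}
\draw (10,.4)--(11,.4) (8.7,-1)--(11.7,-1);
\draw (15,.8)--(20,.8) (15,-.8)--(20,-.8);
\foreach \s in {15,17,19} {
\draw (\s,.8) node[v]{}--(\s+1,-.8) node[v]{};
\draw (\s,-.8) node[v]{}--(\s+1,.8) node[v]{};}
\end{tikzpicture}
\caption{The chains $F^0_3$, $D^0_2$ and $X_3$.} \label{fig}
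\end{figure}

Our main result is the following.

\begin{theorem} \label{main}
A topological minor ideal is well-quasi-ordered by the induced minor relation if and only if there is a positive integer $n$ such that it contains no chain of length $n$.
\end{theorem}

We prove the positive direction in a labelled form.

\begin{theorem} \label{labelled}
Let $n$ be a positive integer and let $Q$ be a well-quasi-ordered set.
Let $G_1,G_2,\dots$ be graphs with no chain of length $n$ as a topological minor, and let $\phi_i:V(G_i)\to Q$ for each $i$.
Then there are $i<j$ and an induced minor model $(B_v)$ of $G_i$ in $G_j$ such that each $B_v$ contains a vertex $v'$ with $\phi_i(v)\leq\phi_j(v')$.
\end{theorem}

Since $F^2_n$ is a minor of $F^0_n$ and $F^1_n$, and $D^1_n$ is a minor of $D^0_n$, the list is shorter for minor-closed classes.

\begin{corollary} \label{minor closed}
A minor-closed class is well-quasi-ordered by the induced minor relation if and only if, for some $n$, it contains none of $F^2_n$, $D^1_n$ and $X_n$.
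In particular, the graphs with no $H$ minor are well-quasi-ordered by this relation if and only if, for some $n$, the graph $H$ is a minor of each of $F^2_n$, $D^1_n$ and $X_n$.
\end{corollary}

Every long chain has a $K_4$ minor and a long cycle, so Corollary \ref{minor closed} contains the theorems of \cite{t} and \cite{fhr} quoted above.
It also applies, for example, when $H$ is any fan, that is, a path together with a vertex adjacent to all of it.

Other positive results concern classes that are not closed under taking subgraphs.
Ding \cite{d98} treated chordal graphs of bounded clique number.
B{\l}asiok, Kami\'nski, Raymond and Trunck \cite{bkrt} settled all classes defined by one excluded induced minor, and Lewchalermvongs \cite{lew} studied the class defined by excluding both the wheel $W_4$ and $K_5-e$.
These results neither imply ours nor follow from them.
We do not characterize the well-quasi-ordered classes among all classes closed under induced minors.

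\subsection{Proof sketch and organization}

The plan comes from Liu and Thomas \cite{lt}.
A minimal bad sequence argument needs two properties of a decomposition.
\emph{Absorption} says that the pieces hanging from a node can be replaced by labels.
\emph{Linkedness} says that a piece deep in the decomposition is contained in a piece above it.
For a relation finer than the minor relation, linkedness holds only at special separations.
The key idea of \cite{lt} is that a long strip with no special separation must contain the forbidden chain.
Their special separations are pseudo-edge-cuts.

For induced minors the difficulty is that the disjoint paths which link two separations may be joined by edges, and those edges cannot be deleted.
They do no harm at a separation consisting of two adjacent vertices, so these are our special separations.
In Section \ref{sec:chains} we prove that, in the absence of chains, each path through a long strip interacts with at most one other path or vertex, apart from boundedly many places.
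We also prove that only boundedly many steps of a decomposition along separations of order two can force an edge between the two paths.

The first of these facts splits a strip into independent strips of order at most two.
We treat those separately, and so we avoid the process by which \cite{lt} inserts special separations into a tree-decomposition.
Section \ref{sec:pw} shows that the $3$-connected graphs with no long chain have bounded path-width; it uses a theorem of Rambaud \cite{r}.
Section \ref{sec:tree} contains the tree lemma that we need.
Section \ref{sec:wb} proves Theorem \ref{labelled} by an induction on path-width.
Section \ref{sec:anti} constructs the antichains and completes the proof of Theorem \ref{main}.

\section{Terminology} \label{sec:terms}

\subsection{Basic notation}

We write $[m]=\{1,\dots,m\}$.
Throughout Sections \ref{sec:chains}--\ref{sec:wb}, $n$ is a fixed positive integer, and $\G$ is the topological minor ideal of all graphs with no chain of length $n$ as a topological minor.

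For vertex sets $S$ and $T$, an \emph{$S$--$T$ path} meets $S$ only in its first vertex and $T$ only in its last vertex.
It may have a single vertex.
A \emph{path-decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a nonempty interval of bags and each edge has both ends in some bag.
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$.
Its \emph{order} is $|A\cap B|$.
We use the following standard observation.
\begin{itemize}
\item[($*$)] If $(A,B)$ has order at most two, then every $3$-connected topological minor of $G$ is a topological minor of $G[A]$ or of $G[B]$, after the vertices of $A\cap B$ are made adjacent.
\end{itemize}

Finite unions and finite products of well-quasi-ordered sets are well-quasi-ordered, and every infinite sequence in such a set has an infinite nondecreasing subsequence.
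By Higman's lemma \cite{h}, the finite sequences over a well-quasi-ordered set are well-quasi-ordered, where one sequence is at most another if it is termwise at most a subsequence of the other.

\subsection{Networks}

A \emph{network} is a graph $K$ with at least one edge and with two distinct \emph{terminals} $s,t$, such that every vertex and every edge lies on a path from $s$ to $t$.
The other vertices are \emph{internal}.
Let $K^+$ be $K$ with the edge $st$ added if it is absent.
A $2$-connected graph is a network when the ends of any edge are taken as terminals.

By the decomposition theorem for $2$-connected graphs \cite{tr,tu}, a network $K$ with at least two edges is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Parallel:} $K$ is the union of at least two edge-disjoint networks with terminals $s,t$ that pairwise share only $s,t$, none of them parallel.
The \emph{skeleton} of $K$ is the single edge $st$.
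\item \emph{Series:} $K$ arises from a path from $s$ to $t$ of length at least two, its \emph{skeleton}, by replacing each edge $xy$ by a network with terminals $x,y$ that is not series.
\item \emph{Prime:} there is a $3$-connected graph $H$ with an edge $st$ such that $K$ arises from the \emph{skeleton} $H-st$ by replacing each edge $xy$ by a network with terminals $x,y$.
\end{itemize}
The smaller networks in this description are the \emph{children} of $K$.
A network with one edge has no children.
If $K'$ is a child of $K$, then $K'^+$ is a topological minor of $K^+$.
So is $H$ in the prime case.

A sequence $K_0,\dots,K_r$ is \emph{descending} if each term is a child of the previous one, and its \emph{steps} are the pairs $(K_i,K_{i+1})$.
A \emph{linkage} from $K_0$ to $K_r$ is a pair of disjoint paths in $K_0$, directed from the terminals of $K_0$ to the terminals of $K_r$, that contain no internal vertex of $K_r$.
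Every step has a linkage.
In a parallel step both paths are trivial.
Otherwise we take two such paths in the skeleton, by Menger's theorem in the prime case, and replace each of their edges by a path through the corresponding child.
Linkages of consecutive steps can be concatenated.

\section{Finding chains} \label{sec:chains}

This section gives two sufficient conditions for the existence of a chain.
The first produces the chains $F^j_n$ and the second produces the other three.
Together they play the role of \cite[Lemma 3.1]{lt}.

\subsection{Wires with two partners}

Suppose that we are given a set $Z\subseteq V(G)$ and some disjoint directed paths in $G-Z$.
We call the paths \emph{wires} and the vertices of $Z$ \emph{poles}, and we call both \emph{strands}.
For $V\subseteq V(G)-Z$, two strands are \emph{partners in $V$} if $G[V\cup Z]$ contains a path between them with no internal vertex on a strand.
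The set $V$ is \emph{crowded} if some wire has at least two partners in $V$.

\begin{lemma} \label{crowded}
Suppose that $G\in\G$ and that there are $h$ strands.
Let $V_1,\dots,V_m$ be pairwise disjoint crowded sets such that, on each wire, the vertices of $V_i$ precede those of $V_j$ whenever $i<j$.
Then $m\leq 2nh^3$.
\end{lemma}

\begin{pf}
Otherwise there are a wire $P$ and two other strands $Q,R$ that are both partners of $P$ in $2n$ of the sets.
If exactly one of $Q,R$ is a pole, let it be $R$.
In these $2n$ sets, taken in order, choose alternately a path from $P$ to $Q$ and a path from $P$ to $R$.
The chosen paths meet one another only in poles, and their ends appear in order along the wires.
Together with subpaths of $P,Q,R$ they form a subdivision of $F^j_n$, where $j$ is the number of poles among $Q,R$.
This is a contradiction.
\end{pf}

\subsection{Crosses and diamonds}

Let $P,Q$ be disjoint directed paths.
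A \emph{cross} consists of two disjoint paths with no internal vertex in $P\cup Q$, one from $p$ to $q'$ and one from $p'$ to $q$, where $p$ precedes $p'$ on $P$ and $q$ precedes $q'$ on $Q$.
A \emph{diamond on $P$} with \emph{foot} $q\in V(Q)$ consists of
\begin{itemize}
\item a path $R$ with both ends on $P$ and no other vertex in $P\cup Q$, and
\item two paths to $q$ that share only $q$ and have no internal vertex in $P\cup Q\cup R$, one from an internal vertex of $R$ and one from a vertex of $P$ strictly between the ends of $R$.
\end{itemize}
Diamonds on $Q$ are defined symmetrically.

Consider a step $(K,K')$ in which $K$ is series or prime and $K'$ replaces the edge $xy$ of the skeleton.
Given a linkage in the skeleton, a \emph{rung} is an edge of the skeleton other than $xy$ that joins its two paths.
The step is \emph{blocked} if every linkage in the skeleton has a rung.
Series steps are never blocked, and we regard parallel steps as not blocked.

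\begin{lemma} \label{cross or diamond}
If $(K,K')$ is blocked, then some linkage from $K$ to $K'$ has a cross or a diamond in $K$ that uses no edge and no internal vertex of $K'$.
\end{lemma}

\begin{pf}
Let $H-st$ be the skeleton, where $H$ is $3$-connected.
It suffices to find the configuration in $H-st-xy$, since each edge of this graph can be replaced by a path through the corresponding child.

Choose a linkage $(P,Q)$ in the skeleton with as few rungs as possible, and let $uv$ be a rung with $u\in V(P)$ and $v\in V(Q)$.
Let $U^-$ consist of the vertices before $u$ on $P$ and those before $v$ on $Q$.
Let $U^+$ consist of the vertices after them.
Both sets are nonempty, because $uv$ is neither $st$ nor $xy$.
Since $H-\{u,v\}$ is connected, it contains a $U^-$--$U^+$ path $R$.
No internal vertex of $R$ is in $P\cup Q$, and $R$ uses neither $st$ nor $xy$.

If one end of $R$ is on $P$ and the other is on $Q$, then $R$ and $uv$ form a cross.
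So by symmetry we may assume that $R$ has ends $c\in U^-$ and $d\in U^+$, both on $P$.
Rerouting $P$ along $R$ destroys the rung $uv$.
By minimality it creates a new rung $bq$, where $b$ is internal to $R$ and $q\in V(Q)$.
If $q=v$, then $R$, $uv$ and $bq$ form a diamond.
If $q$ is after $v$, then $uv$ and the path that follows $R$ from $c$ to $b$ and then goes to $q$ form a cross.
If $q$ is before $v$, we use the subpath of $R$ from $d$ to $b$ in the same way.
\end{pf}

\begin{lemma} \label{few blocked}
If $K_0\in\G$, then a descending sequence $K_0,\dots,K_r$ has fewer than $6n^2$ blocked steps.
\end{lemma}

\begin{pf}
Choose a linkage for every step, using Lemma \ref{cross or diamond} for the blocked steps, and concatenate them into paths $P,Q$.
The crosses and diamonds of different steps meet only in vertices of $P\cup Q$, and they occur along $P$ and $Q$ in the order of the steps.
If there are at least $6n^2$ blocked steps, then there are $2n$ crosses, or there are $2n^2$ diamonds on one of the paths, say $P$.

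In the first case take every second cross.
A cross uses two vertices of each path, so these $n$ crosses are pairwise disjoint, and we obtain a subdivision of $X_n$.
In the second case take every second diamond.
These $n^2$ diamonds span pairwise disjoint subpaths of $P$.
Either $n$ of them have the same foot or $n$ of them have distinct feet, and we obtain a subdivision of $D^1_n$ or of $D^0_n$, respectively.
Each outcome contradicts $K_0\in\G$.
\end{pf}

\section{Bounding the path-width} \label{sec:pw}

We now show that the $3$-connected members of $\G$ have bounded path-width.
Results of this kind for other excluded minors appear in \cite{dang,mw}.

A \emph{$(<3)$-clique-sum} of two graphs is formed by identifying a clique of size at most two in one with a clique of the same size in the other, and possibly deleting the edge of that clique.
Let $\T_0$ contain only the null graph.
For $t\geq1$, let $\T_t$ be the closure under $(<3)$-clique-sums of the class of graphs that can be turned into a member of $\T_{t-1}$ by deleting at most one vertex.
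In the language of \cite{r}, $\T_t$ consists of the graphs of $3$-treedepth at most $t$.

\begin{theorem}[{Rambaud \cite[Theorem 1, case $k=3$]{r}}] \label{rambaud}
For every $\ell$ there is $t$ such that every graph with no $3\times\ell$ grid minor belongs to $\T_t$.
\end{theorem}

Call a network \emph{branching} if at least two of its children have internal vertices.

\begin{lemma} \label{few branching}
Let $M=110n$.
Let $H\in\G$ be $3$-connected, let $u\in V(H)$, and let $K_0$ be a network whose graph is $H-u$.
Then every descending sequence starting at $K_0$ has at most $2M^2$ branching terms.
\end{lemma}

\begin{pf}
Suppose not, and select every second branching term until $M^2+1$ terms are selected.
No two consecutive steps are both parallel, and every other kind of step changes the set of terminals.
A vertex that ceases to be a terminal belongs to no later term.
Hence the selected terms have distinct pairs of terminals, and each vertex lies in an interval of these pairs.

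If some vertex $y$ lies in $M+1$ consecutive pairs, keep the corresponding terms and put $Z=\{u,y\}$.
Otherwise keep every $M$-th selected term and put $Z=\{u\}$.
In both cases we have branching terms $N_0,\dots,N_M$, at least two steps apart, whose pairs of terminals are disjoint outside $Z$.
Concatenate linkages of the steps from $N_0$ to $N_M$ into paths $P,Q$.
In the first case one of them, say $Q$, is the single vertex $y$, and we let $P$ be the only wire.
In the second case both are wires.
So there are three strands in $H$.

For $l\in[M]$, let $V_l$ consist of the vertices of $N_{l-1}$ that are neither in $Z$ nor internal to $N_l$.
We show that $V_l$ is crowded.

One of the first two steps after $N_{l-1}$, say $(K,K')$, is not series.
Deleting the edges and internal vertices of $K'$ from $K$ leaves a connected graph; in the prime case this is because a $3$-connected graph stays connected when two edges are deleted.
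This connected graph meets both $P$ and $Q$, so $P$ and $Q$ are partners in $V_l$.

Since $N_{l-1}$ is branching, it has a child with internal vertices other than the next term of the sequence.
As $H$ is $3$-connected, $u$ is adjacent to an internal vertex $w$ of that child, and $w\in V_l$.
Take a shortest path in the connected graph $H-Z$ from $w$ to a wire.
It stays in $V_l$, because the only vertices of $V_l$ with neighbors outside $V_l\cup Z$ are terminals of $N_{l-1}$ or $N_l$, and these lie on wires.
So $u$ is a partner of some wire in $V_l$, and that wire has two partners.

The $55n$ sets $V_1,V_3,\dots,V_{M-1}$ are pairwise disjoint and appear in order along the wires.
This contradicts Lemma \ref{crowded} with $h=3$.
\end{pf}

\begin{theorem} \label{bounded pw}
There is an integer $s$ such that every $3$-connected graph in $\G$ has a path-decomposition with bags of size at most $s$.
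\end{theorem}

\begin{pf}
The graph $F^0_n$ is a minor of the $3\times 2n$ grid and has maximum degree at most three.
So a graph with this grid as a minor has $F^0_n$ as a topological minor.
By Theorem \ref{rambaud}, $\G\subseteq\T_t$ for some $t$.
We prove by induction on $t$ that there is a bound for all $3$-connected graphs $H\in\G$ that are topological minors of members of $\T_t$.
For $t=0$ there are no such graphs.
Let $p\geq2$ be a bound for $t-1$.

By ($*$), $H$ is a topological minor of a graph that is in $\T_{t-1}$ after at most one vertex is deleted.
Hence $H$ has a vertex $u$ such that $H-u$ is a topological minor of a member of $\T_{t-1}$.
Regard $H-u$ as a network $K_0$ with adjacent terminals.
By the induction hypothesis, the skeleton of every network $K$ that descends from $K_0$ has a path-decomposition with bags of size at most $p$.

Let $w(K)$ be the least possible maximum bag size in a path-decomposition of $K$ whose first bag contains both terminals.
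If no child of $K$ has an internal vertex, then $w(K)\leq p+2$.
If exactly one child $K'$ does, add the terminals of $K$ and $K'$ to all bags of the skeleton and append a decomposition of $K'$.
This gives $w(K)\leq\max\{p+4,w(K')\}$.

If $K$ is branching, add the terminals of $K$ to all bags of the skeleton.
For each child $K'$, choose a bag $Y$ containing its terminals, and insert after $Y$ a decomposition of $K'$ with $Y$ added to every bag.
This gives $w(K)\leq p+2+\max_{K'}w(K')$.

By Lemma \ref{few branching}, $w(K_0)\leq(p+4)(2M^2+1)$.
Adding $u$ to every bag completes the induction.
\end{pf}

\section{A tree lemma} \label{sec:tree}

The next lemma is a form of the tree lemma of Robertson and Seymour \cite{rs4}, which is strengthened in \cite{lt}.
We include its short proof, based on the argument of Nash-Williams \cite{nw}, because we need it in this abstract form.

\begin{lemma} \label{tree lemma}
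Let $\N$ be a quasi-ordered set.
Suppose that each element has a nonnegative integer size and a set of children in $\N$, all of smaller size.
Let $\lambda:\N\to\{0,1,\dots,N\}$, and assume the following.
\begin{itemize}
\item[\rm(T1)] If the children of the members of a set $\A\subseteq\N$ form a well-quasi-ordered set, then $\A$ is well-quasi-ordered.
\item[\rm(T2)] If $K_{i+1}$ is a child of $K_i$ for $0\leq i<r$, and $\lambda(K_r)=\lambda(K_0)\leq\lambda(K_i)$ for all $i$, then $K_r\leq K_0$.
\end{itemize}
Then $\N$ is well-quasi-ordered.
\end{lemma}

\begin{pf}
For $\B\subseteq\N$, let $\N_j(\B)$ be the smallest set that includes $\B$ and contains every $K$ with $\lambda(K)\geq j$ all of whose children it contains.
We prove by downward induction on $j$ that $\N_j(\B)$ is well-quasi-ordered whenever $\B$ is.
This is trivial for $j=N+1$, and it proves the lemma because $\N_0(\emptyset)=\N$.

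Let $\LL$ be the set of $K\in\N_j(\B)-\B$ with $\lambda(K)=j$.
Since $\N_j(\B)\subseteq\N_{j+1}(\B\cup\LL)$, it suffices to show that $\LL$ is well-quasi-ordered.
Suppose not.
Choose a bad sequence $K_1,K_2,\dots$ in $\LL$ such that each $K_i$ has the least possible size given the earlier terms.
Let $\D$ be the set of members of $\LL$ that can be reached from some $K_i$ by passing to a child one or more times, without leaving $\N_j(\B)-\B$.
If $D\in\D$ is reached from $K_i$, then $D$ has smaller size than $K_i$, and $D\leq K_i$ by (T2).

Suppose that $D_1,D_2,\dots$ is a bad sequence in $\D$, where $D_l$ is reached from $K_{i(l)}$.
After dropping some initial terms, we may assume that $i(1)\leq i(l)$ for all $l$.
Then $K_1,\dots,K_{i(1)-1},D_1,D_2,\dots$ is bad, contrary to the choice of $K_{i(1)}$.
So $\D$ is well-quasi-ordered.

Descending from a child of $K_i$, we meet only elements with $\lambda>j$ until we reach $\B\cup\D$.
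Hence all children of all the $K_i$ lie in $\N_{j+1}(\B\cup\D)$, which is well-quasi-ordered by the induction hypothesis.
By (T1), the sequence $K_1,K_2,\dots$ is not bad, a contradiction.
\end{pf}

\section{Well-behaved classes} \label{sec:wb}

We prove Theorem \ref{labelled} in this section.
When a network is absorbed into an edge of a skeleton, that edge can be deleted unless the terminals of the network are adjacent.
So we work with graphs in which some edges can be deleted and others cannot.

\subsection{Patterns}

Let $Q$ be a quasi-ordered set.
A \emph{$Q$-pattern} is a graph in which each edge is declared \emph{hard} or \emph{soft}, together with a function $\phi$ that assigns a label in $Q$ to every vertex and to every ordered pair of adjacent vertices.
A \emph{model} of a pattern $(G,\phi)$ in a pattern $(G',\phi')$ is a family $(B_v:v\in V(G))$ of pairwise disjoint subsets of $V(G')$, each inducing a connected subgraph, with the following properties.
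\begin{itemize}
\item[(M1)] Each $B_v$ contains a vertex $v'$ with $\phi(v)\leq\phi'(v')$.
\item[(M2)] For each edge $uv$ of $G$ there is an edge $u'v'$ of $G'$ of the same kind, with $u'\in B_u$ and $v'\in B_v$, such that $\phi(u,v)\leq\phi'(u',v')$ and $\phi(v,u)\leq\phi'(v',u')$.
\item[(M3)] If $u\neq v$ and a hard edge of $G'$ joins $B_u$ to $B_v$, then $uv$ is a hard edge of $G$.
\end{itemize}
We write $G\leq G'$ if there is a model.
Models compose, so this is a quasi-ordering.
A pattern may also have a sequence of distinct \emph{roots}.
We then require the two sequences to have the same length, and the branch set of the $i$-th root of $G$ to contain the $i$-th root of $G'$.

Following \cite{lt}, we call a class of graphs \emph{well-behaved} if the $Q$-patterns on its members are well-quasi-ordered for every well-quasi-ordered set $Q$.
The same then holds for patterns with a bounded number of roots: add to the label of each vertex its position among the roots, or $0$ if it is not a root, and compare positions by equality.
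A class is \emph{tame} if it is contained in a well-behaved topological minor ideal.
A finite union of tame classes is tame.

\subsection{Gluing along a bounded set}

For $X\subseteq V(G)$, an \emph{$X$-bridge} consists of a component $C$ of $G-X$, the edges between $C$ and $X$, and the ends of those edges.

\begin{lemma} \label{glue}
Let $\R$ be a well-behaved topological minor ideal and let $c$ be an integer.
The class of graphs $G$ that have a set $X$ of at most $c$ vertices with every $X$-bridge in $\R$ is tame.
\end{lemma}

\begin{pf}
We first show that a topological minor $H$ of such a graph $G$ has the same property with $2c$ in place of $c$.
Fix a subdivision of $H$ in $G$.
Let $X'$ consist of the vertices of $H$ that are placed in $X$ and the ends of the edges of $H$ whose paths have an internal vertex in $X$.
Then $|X'|\leq2c$.
The subdivision of any $X'$-bridge of $H$ lies in one $X$-bridge of $G$, so every $X'$-bridge of $H$ is in $\R$.

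It remains to show that the class in the statement is well-behaved for every $c$.
Let $G_1,G_2,\dots$ be patterns on members of it.
After passing to a subsequence and renaming vertices, we may assume that they have the same set $X$, that they induce the same hard and soft edges on $X$, and that all labels inside $X$ are nondecreasing along the sequence.
Root each $X$-bridge at its vertices in $X$, and compare two bridges only if they have the same roots.
The rooted bridges are well-quasi-ordered.
By Higman's lemma, there are $i<j$ such that the bridges of $G_i$ have models in distinct bridges of $G_j$.

For $x\in X$, let $B_x$ be the union of $\{x\}$ and the branch sets of $x$ in these models.
Every other vertex keeps its branch set.
Conditions (M1) and (M2) are clear.
An edge of $G_j$ between two branch sets lies inside $X$ or in one of the bridges used, so (M3) holds as well.
\end{pf}

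We shall use three consequences of Lemma \ref{glue}.
Graphs of bounded size form a tame class.
Adding boundedly many edges to the members of a tame class gives a tame class.
Unions of members of a tame class form a tame class, provided that only boundedly many vertices belong to more than one graph of the union.

\subsection{Separations of order at most two}

The treatment of networks in the next lemma extends that of Thomas \cite{t}, and the reduction to blocks is the one in \cite{fhr}.

\begin{lemma} \label{sums}
Let $\R$ be a well-behaved topological minor ideal.
Let $\SC$ be the class of graphs in $\G$ all of whose $3$-connected topological minors are in $\R$.
Then $\SC$ is a well-behaved topological minor ideal.
\end{lemma}

\begin{pf}
Clearly $\SC$ is a topological minor ideal.
Fix a well-quasi-ordered set $Q$.
Let $\N$ be the set of $Q$-patterns on networks $K$ with $K^+\in\SC$, rooted at their terminals in either order.
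Children inherit their patterns and belong to $\N$.
Call $K\in\N$ \emph{closed} if a hard edge joins its terminals, and \emph{open} otherwise.
Let $\overline K$ be $K$ with its roots swapped.
Write $K\lesssim K'$ if $K\leq K'$ or $\overline K\leq K'$.
This is a quasi-ordering, since $K\leq K'$ if and only if $\overline K\leq\overline{K'}$.

\claim{1}{A subset of $\N$ that is well-quasi-ordered by $\lesssim$ is well-quasi-ordered by $\leq$.}
Any infinite sequence in the subset has three terms $K_1\lesssim K_2\lesssim K_3$, in this order.
If $K_1\not\leq K_2$ and $K_2\not\leq K_3$, then $K_1\leq\overline{K_2}\leq K_3$.
\endclaim

\claim{2}{$(\N,\lesssim)$ satisfies (T1).}
By Claim 1, we may assume that the children of the members of $\A$, with both orders of their roots, are well-quasi-ordered by $\leq$.
We may also assume that the members of $\A$ are all of the same kind, and that they are all open or all closed.
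Networks with one edge are clearly well-quasi-ordered.

Suppose that the members are parallel.
By Higman's lemma, any infinite sequence in $\A$ has a term $K$ and a later term $K'$ such that the children of $K$ have models in distinct children of $K'$.
Take the union of these models.
The only edge of an unused child that can join two branch sets is the edge between the terminals.
If it is hard, then $K'$ is closed and hence so is $K$.
Thus $K\leq K'$.

Suppose that the members are series or prime.
Make each skeleton into a pattern rooted at the terminals, as follows.
Vertices keep their labels.
The ordered pair $(x,y)$ is labelled by the child that replaces $xy$, rooted at $(x,y)$.
The edge $xy$ is hard if and only if that child is closed.

These skeleton patterns are well-quasi-ordered.
In the prime case this is because the skeletons belong to $\R$.
In the series case, apply Higman's lemma to the sequence of edges of the path, each recorded with its kind and all labels on it and its ends, and contract the edges that are not used.

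So it suffices to turn a model $(B_x)$ of the skeleton of $K$ in the skeleton of $K'$ into a model of $K$ in $K'$.
For each edge $xy$ of the first skeleton, let $x'y'$ be the edge given by (M2), and take a model of the child at $xy$ in the child at $x'y'$.
Use it for the internal vertices of the child, and add the branch sets of its roots to $B_x$ and $B_y$.
For each edge of the second skeleton with both ends in the same $B_x$, add to $B_x$ a path between those ends through the corresponding child.

The resulting sets are disjoint and connected, and they satisfy (M1) and (M2).
Let $e$ be a hard edge of $K'$ between two of them.
If $e$ lies in a child that received a model, then (M3) for that model applies.
Otherwise $e$ joins the terminals of its child, so it is a hard edge of the skeleton of $K'$.
Then the corresponding edge of the skeleton of $K$ is hard, and hence it is a hard edge of $K$.
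\endclaim

Let $\beta(K)$ be the largest number of blocked steps in a descending sequence starting at $K$.
By Lemma \ref{few blocked}, $\beta(K)<6n^2$.
Define $\lambda(K)=2(6n^2-\beta(K))$ if $K$ is closed, and $\lambda(K)=2(6n^2-\beta(K))+1$ if $K$ is open.

\claim{3}{$(\N,\lesssim)$ and $\lambda$ satisfy (T2).}
Let $(P,P')$ be a linkage from a network $K$ to a network $K'$ that descends from it.
Use $V(P)$ and $V(P')$ as the branch sets of the terminals of $K'$, and singletons for its internal vertices.
This shows that $K'\lesssim K$, provided that $K'$ is closed or no hard edge joins $P$ to $P'$.

Let $K_0,\dots,K_r$ be as in (T2).
If $K_r$ is closed, we are done.
So assume that $K_r$, and hence $K_0$, is open.
The function $\beta$ never increases along a descending sequence, and it decreases at every blocked step.
As $\beta(K_0)=\beta(K_r)$, it is constant on our sequence and no step is blocked.
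Since $\lambda(K_i)\geq\lambda(K_0)$, every $K_i$ is open.

Consider a step $(K_i,K_{i+1})$.
If it is parallel, the two trivial paths are not joined by a hard edge, since $K_i$ is open.
Otherwise take a linkage in the skeleton with no rung, and replace its edges by paths through the children.
Then $K_{i+1}$ is the only child that meets both paths.
So an edge between the paths must join the terminals of $K_{i+1}$, and it is soft.
In both cases $K_{i+1}\lesssim K_i$, and the claim follows by transitivity.
\endclaim

By Lemma \ref{tree lemma}, with the number of edges as size, and by Claim 1, $\N$ is well-quasi-ordered by $\leq$.
Note that this holds for every well-quasi-ordered set of labels.

\claim{4}{The $Q$-patterns with one root on connected members of $\SC$ are well-quasi-ordered.}
We use Lemma \ref{tree lemma} again, with $\lambda$ constant.
A pattern with one vertex has no children.
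For any other pattern $G$ with root $r$, fix a block $K$ containing $r$.
For $v\in V(K)$, let $G_v$ be the component of $G-E(K)$ containing $v$, rooted at $v$.
These are the children of $G$, and they have fewer edges than $G$.
Using a path of $K$ from $r$ to $v$ as the branch set of $v$ shows that $G_v\leq G$.
So (T2) holds.

For (T1), label each vertex $v$ of $K$ by $G_v$, and regard $K$ as a network whose terminals are $r$ and a neighbor of $r$.
If the children are well-quasi-ordered, then so are these networks, by what we have just proved.
Given a model $(B_v)$ of one such network $K$ in another, each $B_v$ contains a vertex $v'$ such that $G_v$ has a model in $G'_{v'}$.
Combining all these models gives a model of $G$ in $G'$, since every edge of $G'$ lies in its chosen block or in one of its children.
\endclaim

The lemma follows from Claim 4 by applying Higman's lemma to the components.
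\end{pf}

\subsection{Strips}

A \emph{strip} of a graph $G$ consists of a set $Z\subseteq V(G)$, a path-decomposition $(W_1,\dots,W_m)$ of $G-Z$, and pairwise disjoint sets $S_0,\dots,S_m$ such that $S_0\subseteq W_1$, $S_m\subseteq W_m$ and $S_i=W_i\cap W_{i+1}$ for $0<i<m$.
In particular, bags that are not consecutive are disjoint.
This notion is modelled on the $(Z,s)$-strips of \cite{lt}.

The \emph{parts} of the strip are the graphs $G[Z\cup W_i]$, and the strip is \emph{over} a class if all its parts belong to that class.
Its \emph{order} is the maximum size of the sets $Z,S_0,\dots,S_m$.
It is \emph{$k$-linked} if $G-Z$ contains $k$ disjoint $S_0$--$S_m$ paths.
It is \emph{tight} if, for some $k$, it is $k$-linked and every $S_i$ has size $k$.
For $0\leq i<j\leq m$, put $W[i,j]=W_{i+1}\cup\dots\cup W_j$ and $G[i,j]=G[Z\cup W[i,j]]$.
The graph $G[i,j]$ inherits a strip.

\begin{lemma} \label{tight}
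Let $\R$ be a well-behaved topological minor ideal and let $c$ be an integer.
The graphs in $\G$ that have a tight strip over $\R$ of order at most $c$ form a tame class.
\end{lemma}

\begin{pf}
Take the $k$ disjoint $S_0$--$S_m$ paths as wires and the vertices of $Z$ as poles.
Each wire meets each $S_i$ exactly once, and its subpath from $S_{i-1}$ to $S_i$ lies in $W_i$.

Put $i_0=0$.
As long as possible, let $i_h$ be the least index greater than $i_{h-1}$ such that $W[i_{h-1},i_h]$ is crowded.
Lemma \ref{crowded}, applied to every second one of these sets, shows that the process stops after at most $32nc^3$ steps.
Hence $G$ is the union of boundedly many parts and boundedly many graphs $G[i,j]$ with $W[i,j]$ not crowded.
These graphs overlap only in $Z$ and in boundedly many of the sets $S_i$.
By Lemma \ref{glue}, it is enough to treat strips for which $W[0,m]$ is not crowded.

Let $X=Z\cup S_0\cup S_m$, and let $L$ be an $X$-bridge, formed from a component $C$ of $G-X$.
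By Lemma \ref{glue} again, it suffices to show that all such graphs $L$ lie in one tame class.
If $C$ meets no wire, then it meets no $S_i$.
So $L$ is a subgraph of a part, and $L\in\R$.

Suppose that $C$ meets a wire $P$, and let $P'$ be the partner of $P$, if it has one.
We claim that $L$ meets no other strand.
Otherwise take a shortest path in $L$ from $V(P)\cap V(C)$ to a strand other than $P$ and $P'$, subject to having all its internal vertices in $C$.
Consider its last vertex on $P$ or $P'$.
This vertex is in $C$, so it is not a pole.
The rest of the path shows that the wire containing this vertex has a partner other than $P$ and $P'$.
Thus either $P$ has a partner that we did not name, or $P'$ is a wire with two partners.
Both are impossible.

It follows that $L$ meets each set $Z\cup S_i$ in at most two vertices.
So the sets $V(L)\cap(Z\cup W_i)$ form a path-decomposition of $L$ in which consecutive bags share at most two vertices.
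By ($*$), every $3$-connected topological minor of $L$ is a topological minor of a graph obtained from a member of $\R$ by adding at most two edges.
Those graphs form a tame class by Lemma \ref{glue}.
Since $L\in\G$, Lemma \ref{sums} completes the proof.
\end{pf}

\begin{lemma} \label{strips}
Let $\R$ be a well-behaved topological minor ideal and let $c$ be a nonnegative integer.
The graphs in $\G$ that have a strip over $\R$ of order at most $c$ form a tame class.
\end{lemma}

\begin{pf}
Let $\D_k$ be the class of graphs in $\G$ that have a $k$-linked strip over $\R$ of order at most $c$.
We prove by downward induction on $k$ that $\D_k$ is tame.
The class $\D_{c+1}$ is empty, and $\D_0$ is the class in the statement.

Let $G\in\D_k$ and put $i_0=0$.
As long as possible, let $i_h$ be the least index greater than $i_{h-1}$ such that the strip of $G[i_{h-1},i_h]$ is not $(k+1)$-linked.
Let $i_r$ be the last index obtained.
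Put $G_h=G[i_{h-1},i_h]$ for $h\in[r]$, and put $G_{r+1}=G[i_r,m]$ if $i_r<m$.
Each $G_h$ is a part, a member of $\D_{k+1}$, or the union of a member of $\D_{k+1}$ and a part.
By the induction hypothesis and Lemma \ref{glue}, there is a well-behaved topological minor ideal $\R'$, independent of $G$, that contains every union of at most three consecutive graphs $G_h$.
In particular, we may assume that $r\geq3$.

For $h\in[r]$, Menger's theorem gives a separation of $G_h-Z$ of order at most $k$ with $S_{i_{h-1}}$ on the first side and $S_{i_h}$ on the second.
Add the earlier bags to the first side and the later bags to the second.
This gives a separation $(A_h,B_h)$ of $G-Z$ with $T_h=A_h\cap B_h\subseteq V(G_h)$.
Each of the $k$ disjoint $S_0$--$S_m$ paths meets $T_h$.
So $|T_h|=k$, and each path meets $T_h$ exactly once.

Let $g$ be the largest odd integer in $[r]$.
The sets $T_1,T_3,\dots,T_g$ are pairwise disjoint, and $A_h\subseteq A_{h+2}$ and $B_h\supseteq B_{h+2}$.
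Hence $Z$, the bags $B_h\cap A_{h+2}$ for odd $h<g$, and the sets $T_1,T_3,\dots,T_g$ form a strip of $G'=G[Z\cup(B_1\cap A_g)]$.
It is tight, as the subpaths of our $k$ paths from $T_1$ to $T_g$ show.
It is over $\R'$ and has order at most $c$.
By Lemma \ref{tight}, the graphs $G'$ form a tame class.

Finally, $G$ is the union of $G'$ and the two members $G[Z\cup A_1]$ and $G[Z\cup B_g]$ of $\R'$.
These three graphs overlap only in $Z\cup T_1\cup T_g$, so $\D_k$ is tame by Lemma \ref{glue}.
\end{pf}

\subsection{Application to graphs with no long chain}

Let $\PP(s,z)$ be the class of graphs $G\in\G$ that have a set $Z$ of at most $z$ vertices such that $G-Z$ has a path-decomposition with bags of size at most $s$.

\begin{lemma} \label{pw tame}
The class $\PP(s,z)$ is tame for all nonnegative integers $s$ and $z$.
\end{lemma}

\begin{pf}
We use induction on $s$, for all $z$ at once.
The members of $\PP(0,z)$ have bounded size.
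Let $s\geq1$ and $G\in\PP(s,z)$.
We may assume that $G-Z$ and all bags of its path-decomposition are nonempty.
Going from left to right, divide the bags into intervals, each as long as possible subject to its bags having a common vertex.
Let $W_i$ be the union of the bags in the $i$-th interval, where $i\in[m]$.
Put $S_0=S_m=\emptyset$ and $S_i=W_i\cap W_{i+1}$ for $0<i<m$.

Each $S_i$ is contained in a bag, so $|S_i|\leq s$.
A vertex of $S_{i-1}\cap S_i$ would lie in all bags of the $i$-th interval and in the next bag, contrary to maximality.
It follows that the sets $S_i$ are pairwise disjoint, and we have a strip of order at most $\max\{s,z\}$.
Adding the common vertex of the $i$-th interval to $Z$ shows that the $i$-th part is in $\PP(s-1,z+1)$.
Now apply the induction hypothesis and Lemma \ref{strips}.
\end{pf}

\noindent{\bf Proof of Theorem \ref{labelled}:}
By Theorem \ref{bounded pw}, all $3$-connected members of $\G$ lie in $\PP(s,0)$ for some $s$.
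By Lemma \ref{pw tame}, they lie in a well-behaved topological minor ideal.
So $\G$ is well-behaved by Lemma \ref{sums}.
Make each $G_i$ a pattern by declaring all edges hard, labelling the vertices by $\phi_i$, and giving all ordered pairs one new common label.
Then $G_i\leq G_j$ for some $i<j$.
By (M2) and (M3) the model is an induced minor model, and (M1) is the required condition on labels.
$\Box$

\section{Antichains} \label{sec:anti}

It remains to show that every one of the six families yields an infinite antichain.
No labels are available, so we mark two places in a chain by removing the edges between its paths.
One argument then covers all six families.

Fix one of the families.
The \emph{strands} of a chain are the paths in its definition.
A strand that has been contracted is a \emph{pole}, and the others are \emph{wires}.
Let $k\in\{2,3\}$ be the number of strands, and let $P$ be the first strand, which is always a wire.
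The $i$-th \emph{link} is the set
\[
\{p_{2i-1},p_{2i},q_i,r_i\},\qquad \{c_i,a_i,b_i,d_i,q_i\},\qquad\text{or}\qquad\{p_{2i-1},p_{2i},q_{2i-1},q_{2i}\},
\]
according to the family, with the poles left out.
Let $S_i$ consist of the poles and the last vertex of each wire in the $i$-th link.

To \emph{empty} the $i$-th link, delete $b_i$ if it exists, and delete every edge that joins a vertex of the link to a different strand.
The other links are \emph{full}.
Let $H_m$ be obtained from the chain of length $5m$ by dividing its links into five \emph{blocks} of $m$ consecutive links and emptying all links of the second and fourth blocks.
We need three properties of $H_m$.
\begin{itemize}
\item[(C1)] A link together with the poles has at most five vertices, at least two of them on $P$.
A full link induces a connected subgraph, meets every wire, and contains a neighbor of every pole.
\item[(C2)] If $i\geq2$ and the $i$-th link is full, then among any $k$ disjoint $S_{i-1}$--$S_i$ paths, one is joined by an edge to each of the others.
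\item[(C3)] If a set $T$ of $k$ vertices avoids the first and last links and separates them, then no vertex of $T$ is adjacent to all the others.
\end{itemize}

Property (C1) is immediate.
For (C2), in the families $F^j$ the paths must follow the strands, and the one along $P$ is adjacent to the other two.
In the families $D^j$, one path follows the second strand and the other contains $a_i$ or $b_i$.
In the family $X$, each path contains one of $p_{2i-1},q_{2i-1}$ and one of $p_{2i},q_{2i}$, and these two pairs are completely joined.

For (C3), note that $T$ has one vertex on each strand, by (C1).
In the families $F^j$, no vertex has neighbors on both of the other strands.
In the families $D^j$, an adjacent pair consists of some $a_i$ and a vertex of the second strand, and it can be bypassed through $b_i$.
In the family $X$, an adjacent pair is the pair of ends of one of the two crossing edges of a link, and it can be bypassed through the other.

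\begin{lemma} \label{antichain}
If $m\geq9$ and $m'>|V(H_m)|$, then $H_m$ is not an induced minor of $H_{m'}$.
\end{lemma}

\begin{pf}
Put $H=H_m$ and $H'=H_{m'}$, and suppose that $(B_v)$ is an induced minor model of $H$ in $H'$.
Write $S'_j$ for the set $S_j$ of $H'$.
For $j\in[5m']$, let $T_j$ be the set of vertices $v$ of $H$ such that $B_v$ meets $S'_j$.
Let $R_j$ be the set of those $v$ for which $B_v$ is contained in the links after the $j$-th, and let $L_j=V(H)-T_j-R_j$.
Then $|T_j|\leq k$, and no edge joins $L_j$ to $R_j$.
The sets $L_j$ increase with $j$ and the sets $R_j$ decrease, and $R_{5m'}=\emptyset$.
By (C1), $|V(H)-R_1|\leq5$ and $|R_{j-1}-R_j|\leq5$.

\claim{1}{For the first block of $H$, and also for the last, there is $j$ such that each of $L_j$ and $R_j$ contains a link of that block.}
At least $m-5$ links of the block are contained in $R_1$.
Let $j$ be the last index such that $R_j$ contains a link of the block.
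Then $R_j$ contains at most five of them, and at most three meet $T_j$.
Since $m\geq9$ and full links are connected, some link of the block is contained in $L_j$.
\endclaim

For $j$ as in Claim 1, property (C1) shows that $T_j$ has exactly one vertex on each strand, and that on each wire this vertex lies between the two links found.
So one of the two end links of $H$ is contained in $L_j$ and the other in $R_j$.
Let $j_1$ and $j_2$ be the indices for the first and last blocks.
The same end link $\Lambda$ lies in both $L_{j_1}$ and $L_{j_2}$, since otherwise monotonicity would give both $j_1<j_2$ and $j_2<j_1$.

Let $J$ be the interval of integers between $j_1$ and $j_2$, inclusive, and direct the wires of $H$ away from $\Lambda$.
For every $j\in J$, the end links are still contained in $L_j$ and $R_j$, respectively.
So $T_j$ has exactly one vertex on each strand.
On a wire, the vertices before it are in $L_j$ and those after it are in $R_j$.

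Suppose that $j-1,j\in J$.
For each strand $A$ of $H$, let $A_j$ be its subpath from $T_{j-1}$ to $T_j$.
All vertices of $A_j$ except the first are in $R_{j-1}-R_j$, so $A_j$ has at most six vertices.

\claim{2}{If $j-1,j\in J$ and the $j$-th link of $H'$ is full, then one of the $k$ paths $A_j$ is joined by an edge of $H$ to each of the others.}
The union of the branch sets of the vertices of $A_j$ is connected and meets both $S'_{j-1}$ and $S'_j$.
So it contains an $S'_{j-1}$--$S'_j$ path.
These $k$ paths are disjoint, and the claim follows from (C2) because the model is induced.
\endclaim

\claim{3}{We have $j-1,j\in J$ for every index $j$ of a link in the middle block of $H'$.}
The paths $P_j$ cover $P$ from a vertex in one end block of $H$ to a vertex in the other.
Choose $e_1<e_2$ such that $P_{e_1}$ and $P_{e_2}$ contain middle vertices of the subpaths of $P$ in the two emptied blocks of $H$.
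Those subpaths have at least $18$ vertices, so $P_{e_1}$ and $P_{e_2}$ lie inside them and have no neighbors on other strands.
By Claim 2, the links of $H'$ with indices $e_1$ and $e_2$ are emptied.

The middle block of $H$ contains a vertex $v$ of $P$ of degree three.
It lies after $P_{e_1}$ and before $P_{e_2}$, so $v\in R_{e_1}\cap L_{e_2-1}$.
Hence $B_v$ is contained in the links of $H'$ with indices strictly between $e_1$ and $e_2$.
If all these links were emptied, then $B_v$ would be a subpath of a wire with at most two neighbors in $H'$, which is impossible.
So one of them is full.
Therefore the whole middle block of $H'$ lies between the links with indices $e_1$ and $e_2$.
\endclaim

Since $m'>|V(H)|$, some index $j$ as in Claim 3 satisfies $R_{j-1}=R_j$.
Then each $A_j$ is a single vertex of $T_j$.
By Claim 2, some vertex of $T_j$ is adjacent to all the others.
This contradicts (C3).
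\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\C$ be a topological minor ideal.
If $\C$ contains no chain of length $n$, then no member of $\C$ has one as a topological minor, and $\C$ is well-quasi-ordered by Theorem \ref{labelled}.

Otherwise $\C$ contains arbitrarily long chains from one of the six families.
As $\C$ is closed under taking subgraphs, it contains $H_m$ for every $m$.
Put $m_1=9$ and $m_{i+1}=|V(H_{m_i})|+1$.
The graphs $H_{m_1},H_{m_2},\dots$ have increasing numbers of vertices, so by Lemma \ref{antichain} they form an infinite antichain for the induced minor relation.
$\Box$

\end{document}
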